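# Exact energy balance for irreversible damage and phase-field fracture in three dimensions and at large strain

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that Balanced Viscosity solutions exist for the standard irreversible phase-field fracture energy in every space dimension. The domain is only Lipschitz, and mixed boundary conditions and tension–compression splits are allowed. Previously this was known in dimension two, or after strengthening the gradient term. The same proof covers three classes of large-strain materials, in which elastic equilibria need not be unique. We also obtain an exact energy identity for limits of the inviscid staggered scheme, and show that separately global solutions lose energy only at jumps. The main tool is a potential-theoretic estimate for monotone families of subsolutions, which replaces elliptic regularity.

## 1. Introduction

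The standard phase-field model of brittle fracture [BFM, AMM, MHW] has the energy

$$\int_\Omega (z^2+\eta)\Psi_+(\nabla^s u)+\Psi_-(\nabla^s u)+\tfrac12|\nabla z|^2+f(z)\,dx-\langle\ell(t),u\rangle . \tag{1.1}$$

Here $\nabla^s u$ is the linearized strain, $\eta>0$, and $f(z)=\kappa(1-z)$ or $\kappa(1-z)^2$. The field $z\in[0,1]$ can only decrease in time.

Since the energy is not convex, quasistatic evolutions can jump. Evolutions based on global minimization jump too early. The local solutions of Roubíček [R] avoid this, as do the *separately global solutions* introduced at large strain by Davoli, Kružík and Pelech [DKP]. However, they satisfy only an energy inequality, and [DKP] stress that this leaves the dissipation undetermined. The Balanced Viscosity (BV) solutions of Mielke, Rossi and Savaré [MRS2] combine local stability with an exact energy balance. But, as [DKP] also note, their existence theory needs assumptions rarely met in practice.

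### Previous results

* **Dimension two.** For (1.1) and its variants, viscous and BV solutions were constructed in [KRZ1, ABN, A, BRKM]. Limits of the inviscid staggered scheme were characterized in [KN, AN]. These proofs combine higher integrability of the strain with Sobolev embeddings that hold only in the plane.
* **Dimension three.** Knees, Rossi and Zanini replace the Laplacian of $z$ by a higher-order fractional operator [KRZ1], or by a $q$-Laplacian with $q>3$. With the $q$-Laplacian they obtain an energy inequality on nonsmooth domains [KRZ2]. They obtain the exact balance on $C^{1,1}$ domains with pure Dirichlet conditions [KRZ3].
* **Large strain.** Known results concern globally stable solutions [MR], flows with fixed viscosity [MRS1], vanishing viscosity for a single crack-length parameter [KZM], and the energy inequality of [DKP].

### What is new

For (1.1) in any dimension, and for three large-strain models, we prove:

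1. existence of BV solutions, as strong limits of a penalized staggered scheme (Theorem 1A);
2. strong convergence and an exact energy identity for the inviscid staggered scheme (Theorem 1B);
3. existence of viscous solutions with energy equality (Theorem 2);
4. that every separately global solution loses energy only at its jumps (Theorem 3).

To my knowledge, these are the first such results for (1.1) in dimension three, and the first BV solutions for a damage field at large strain.

The obstacle is the chain rule. When $z$ decreases by $w$, the elastic re-equilibration produces an error $\int Yw^2$, where $Y$ is the elastic driving force. Earlier proofs absorb this error into $\|\nabla w\|_2^2$, which requires roughly $Y\in L^{n/2}$. We show instead that the errors sum to zero in the limit, even for $Y\in L^1$ (Proposition 6). The reason is that the damage criterion bounds $Y$ by the measure $\Delta z$, up to lower-order terms, while $z$ is monotone in time.

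### Limitations

We do not prove that the curves have finite length in $L^2$ or $H^1$, which is known in the plane. At large strain we do not cover general polyconvex simple materials with a local driving force. Nor do we cover the particular energy of [DKP], in which the second gradient is degraded and $\nabla z$ is Eulerian. Section 8 shows that some structural hypothesis on the elastic energy is needed.

## 2. Setting and results

Let $\Omega\subset\mathbb R^n$ be a bounded Lipschitz domain. We write $\|\cdot\|_p$ for the $L^p$ norm, and $(\cdot,\cdot)_H$, $\|\cdot\|_H$ for the inner product and norm of $H^1(\Omega)$. Set

$$Z=\{z\in H^1:0\le z\le1\},\qquad \mathcal T=\{\varphi\in H^1\cap L^\infty:\varphi\ge0\}.$$

Let $\gamma,f\in C^1([0,1])$ be convex, with $\gamma(0)>0$, $\gamma'(0)=0$ and $f'(0)\le0$. For an elastic variable $y\in\mathcal Y$, the energy is $E=J+D$, where

$$J(t,y,z)=\int_\Omega\gamma(z)\,\Theta(t,y)\,dx+B(t,y),\qquad D(z)=\int_\Omega\tfrac12|\nabla z|^2+f(z)\,dx,$$

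and $0\le\Theta(t,y)\in L^1(\Omega)$. Since $z$ is monotone in time, a dissipation $\kappa\|\dot z\|_1$ is included by adding $\kappa(1-z)$ to $f$. Put

$$M(t,z)=\operatorname*{argmin}_{y}J(t,y,z),\qquad F(t,z)=\min_yJ(t,y,z),\qquad I=F+D,$$

$$P=\partial_tJ,\qquad Y=\gamma'(z)\Theta(t,y)\ge0.$$

### Hypotheses

**(H1)** $\mathcal Y$ is a compact metric space. The function $B$ and the functions $(t,y)\mapsto\int a\,\Theta(t,y)$, for $0\le a\in L^\infty$, are bounded and lower semicontinuous on $[0,T]\times\mathcal Y$.

**(H2)** $P$ exists, is bounded, and has a modulus of continuity $\omega$ in $t$ that is uniform in $(y,z)$. Moreover $P(t_j,y_j,\tilde z_j)\to P(t,y,z)$ whenever $t_j\to t$, $y_j\to y$, both $z_j$ and $\tilde z_j$ converge weakly to $z$ in $H^1$, and $y_j\in M(t_j,z_j)$.

**(H3)** One of the following holds.

* (a) For all $y\in M(t,z)$ and all $\tilde z\le z$ in $Z$,
$$F(t,\tilde z)\ge J(t,y,\tilde z)-C\int Y(t,y,z)(z-\tilde z)^2 .$$
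* (b) $\Theta$ does not depend on $t$ and takes values in a bounded subset of $C(\overline\Omega)$.

### Models

Let $\Gamma_D\subset\partial\Omega$ have positive surface measure.

**(M1) Small strain, any $n$.** Let $y\in X=\{y\in H^1(\Omega;\mathbb R^n):y|_{\Gamma_D}=0\}$ and $u=y+u_D(t)$. Set

$$\Theta=\Psi_+(\nabla^su),\qquad B=\int\Psi_-(\nabla^su)-\langle\ell(t),y\rangle .$$

Here $u_D\in C^1([0,T];H^1)$ and $\ell\in C^1([0,T];X^*)$. The functions $\Psi_\pm\ge0$ are convex with Lipschitz gradients, and $\Psi_++\Psi_-$ is strongly convex. This includes (1.1) without a split, and with the splits of [AMM] and [MHW].

In the other models $n=3$, $p>3$, and $y$ is the deformation. The loading is

$$\Lambda(t,y)=c_D\int_{\Gamma_D}|y-y_D(t)|^2-\langle\ell(t),y\rangle,$$

with $c_D>0$, $y_D\in C^1([0,T];L^2(\Gamma_D))$ and $\ell\in C^1([0,T];(W^{1,p})^*)$. In (M2) and (M3) we impose $\det\nabla y>0$ a.e. and the Ciarlet–Nečas condition $\int\det\nabla y\le|y(\Omega)|$.

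**(M2) Second-grade materials.** Let $y\in W^{2,p}$, $c>0$, and

$$\Theta=W_+(\nabla y),\qquad B=\int \big(W_-(\nabla y)+c|\nabla^2y|^p\big)+\Lambda.$$

The functions $W_\pm\ge0$ are continuous on $\{\det>0\}$, and $(W_++W_-)(\xi)\ge c(|\xi|^p+(\det\xi)^{-r})-C$ with $r\ge3p/(p-3)$. No convexity of $W_\pm$ is assumed.

**(M3) Polyconvex simple materials with the nonlocal driving force of [PB].** Let $y\in W^{1,p}$ and

$$\Theta(x)=\int_\Omega\varrho(x,x')W_+(\nabla y(x'))\,dx',\qquad B=\int W_-(\nabla y)+\Lambda.$$

Here $0\le\varrho\in C(\overline\Omega\times\overline\Omega)$ and $\inf_{x'}\int\varrho(x,x')\,dx>0$. The functions $W_\pm$ are convex, lower semicontinuous, $[0,\infty]$-valued functions of the minors. Their sum is finite exactly on $\{\det>0\}$ and is at least $c|\xi|^p-C$.

**(M4) Relaxed Saint Venant–Kirchhoff materials.** Let $p=4$, $y\in W^{1,4}$, $B=\Lambda$ and $\Theta=Q(\nabla y)^2$. Here $Q$ is given by Pipkin's formula [P],

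$$Q(\xi)=\min_{U=U^T\succeq0}|\xi^T\xi-\mathrm{Id}+U|_{\mathbb C},$$

and $|\cdot|_{\mathbb C}$ is the norm defined by a positive definite elasticity tensor.

Section 7 verifies (H1)–(H3) for all four models. In each, $\mathcal Y$ is a weakly compact set containing all elastic minimizers.

### Stability and slope

A state $q=(t,y,z)$ is an *equilibrium* if $y\in M(t,z)$. A function $0\le g\in L^2$ is a *majorant* of $q$ if

$$\int\nabla z\cdot\nabla\varphi+(f'(z)+Y(q))\varphi\le\int g\varphi\qquad\forall\varphi\in\mathcal T. \tag{2.1}$$

Let $g(q)$ be the majorant of least $L^2$ norm, and put $\sigma(q)=\|g(q)\|_2$. If there is no majorant, put $\sigma(q)=\infty$. Thus $g(q)$ plays the role of $(-\Delta z+f'(z)+Y)^+$, and $\sigma$ is the usual unilateral $L^2$ slope.

The condition $\sigma(q)=0$ is equivalent to semistability: $z$ minimizes $E(t,y,\cdot)$ among all $\tilde z\le z$ in $Z$ (see Section 3).

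### The scheme

Fix $z_0\in Z$ and $y_0\in M(0,z_0)$. Choose $\nu\ge0$ and times $0=t_0\le t_1\le\dots\le t_N=T$, with largest step $\tau$. For $k\ge1$ choose

$$y_k\in M(t_k,z_{k-1}),\qquad z_k\in\operatorname*{argmin}_{z\in Z,\ z\le z_{k-1}}\Big(E(t_k,y_k,z)+\frac\nu2\|z-z_{k-1}\|_2^2\Big). \tag{2.2}$$

For $\nu=0$ this is the splitting used in [R, DKP]. Repeated times give any finite number of alternate minimizations per load step, with the irreversibility constraint of [KN]. For uniform steps, $\nu\tau$ is the viscosity.

Put $s_k=t_k+\|z_0-z_k\|_1$. Let $(\hat t,\hat z)(s)$ be the piecewise affine curve with value $(t_k,z_k)$ at $s_k$, extended constantly for $s>s_N$. A *gap* of a compact set $K\subset\mathbb R$ is a bounded component of $\mathbb R\setminus K$.

Hypotheses (H1)–(H3) are assumed in all three theorems.

**Theorem 1.** Consider a sequence of schemes with $\tau_j\to0$, $\nu_j\tau_j\to0$ and $\nu_j\to\nu\in[0,\infty]$. Along a subsequence, the sets $\{s_k\}$ converge in the Hausdorff sense to a compact set $K$, with $\min K=0$ and $\max K=:S$, and

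$$(\hat t_j(s),\hat z_j(s))\to(t(s),z(s))\quad\text{strongly in }\mathbb R\times H^1,\text{ for every }s\in[0,S].$$

The function $t$ is nondecreasing from $0$ to $T$, the field $z$ is nonincreasing, and $t(s)+\|z_0-z(s)\|_1=s$. There is a Borel map $y$ such that each $q(s)=(t(s),y(s),z(s))$ is an equilibrium and, with $e(s)=E(q(s))$, the following holds.

**(A)** If $\nu=\infty$, the set $G=\{s:\sigma(q(s))>0\}$ is relatively open, and $t$ is constant on each of its components. Moreover $z\in C([0,S];H^1)\cap AC_{\rm loc}(G;L^2)$, and for every $s$,

$$e(s)+\int_{G\cap(0,s)}\sigma(q)\,\|z'\|_2=e(0)+\int_0^sP(q)\,t'. \tag{2.3}$$

Almost everywhere in $G$ we have $z'=-g(q)/\|g(q)\|_1$.

**(B)** If $\nu<\infty$, then $\sigma(q(s))=0$ at every accumulation point of $K$. For every gap $(a,b)$ of $K$ we have $t(a)=t(b)$ and $e(a)\ge e(b)$, and $z(b)$ is obtained from $z(a)$ by one step of (2.2) at this time. For every $s\in K$,

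$$e(s)+\sum_{\text{gaps }(a,b)\subset(0,s)}\big(e(a)-e(b)\big)=e(0)+\int_0^sP(q)\,t'. \tag{2.4}$$

Part (A) gives a parametrized BV solution. The state is locally stable outside the jumps, and unstable transitions follow the unilateral $L^2$ gradient flow at frozen time. Part (B) says that all energy lost by the inviscid scheme is lost in individual steps of non-vanishing size.

**Theorem 2.** For every $\varepsilon>0$ and $z_0\in Z$ there is a Borel curve of equilibria $q(t)=(t,y(t),z(t))$, with $z\in H^1(0,T;L^2)\cap L^\infty(0,T;H^1)$ and $z(0)=z_0$, such that $\varepsilon\dot z=-g(q)$ a.e. and

$$E(q(t))+\varepsilon\int_0^t\|\dot z\|_2^2=E(q(0))+\int_0^tP(q)\qquad\text{for all }t.$$

**Theorem 3.** Let $q(t)=(t,y(t),z(t))$ be a separately global solution. This means that $z:[0,T]\to Z$ is nonincreasing and bounded in $H^1$, that $P(q)$ is integrable, and that on a set $\mathcal I\subset[0,T]$ of full measure:

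* $q(t)$ is an equilibrium with $\sigma(q(t))=0$;
* $L(t)=E(q(t))-\int_0^tP(q)$ is nonincreasing.

Let $z(t\pm)$ denote the one-sided $L^1$ limits. If $t_1<t_2$ in $\mathcal I$ are continuity points of $z$ in $L^1$, then

$$E(q(t_2))+\sum_{t_1<t<t_2}\big[I(t,z(t-))-I(t,z(t+))\big]=E(q(t_1))+\int_{t_1}^{t_2}P(q).$$

## 3. Preliminaries

Let $g$ be a majorant of $(t,y,z)$, and let $\tilde z=z-w\in Z$ with $w\ge0$. Convexity in $z$ and $Y\ge0$ give

$$E(t,y,z)\le E(t,y,\tilde z)+\int gw,\qquad D(z)\le D(\tilde z)+\int gw. \tag{3.1}$$

Conversely, let $\bar z\ge z$, and suppose that $z$ minimizes $E(t,y,\cdot)+\frac\nu2\|\cdot-\bar z\|_2^2$ on $\{\tilde z\in Z:\tilde z\le z\}$. Then

$$\nu(\bar z-z)\text{ is a majorant of }(t,y,z). \tag{3.2}$$

To see this, extend $\gamma$ and $f$ by their tangent lines to $(-\infty,0]$, where both are then nonincreasing. For $\varphi\in\mathcal T$ and $\lambda>0$, replacing $z-\lambda\varphi$ by its positive part does not increase the functional. So $z-\lambda\varphi$ may be used as a competitor, and differentiating at $\lambda=0$ gives (3.2).

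Define $\sigma_*(t,z)=\inf_{y\in M(t,z)}\sigma(t,y,z)$.

**Lemma 4.** Let $t_j\to t$, $y_j\to y$, and $z_j\rightharpoonup z$ in $H^1$ with $z_j\in Z$.

1. If $0\le a_j\le C$ and $a_j\to a$ in measure, then $\int a\Theta(t,y)\le\liminf\int a_j\Theta(t_j,y_j)$.
2. $F(t_j,z_j)\to F(t,z)$. If $y_j\in M(t_j,z_j)$, then $y\in M(t,z)$.
3. Weak $L^2$ limits of majorants of $(t_j,y_j,z_j)$ are majorants of $(t,y,z)$. Hence $\sigma$ and $\sigma_*$ are lower semicontinuous along such sequences, and the infimum defining $\sigma_*$ is attained.

*Proof.* For (1), pass to a subsequence that realizes the liminf and converges a.e. Apply (H1) with the weight $\inf_{i\ge m}a_i$, and let $m\to\infty$.

By (1), $J$ is lower semicontinuous. For fixed $y$ it is continuous in $(t,z)$. Compactness of $\mathcal Y$ then gives (2).

For (3), pass to the limit in (2.1), using (1) with $a_j=\gamma'(z_j)\varphi$. ∎

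**Selections.** Let $s\mapsto(t(s),z(s))$ be continuous on a compact subset of $\mathbb R$, with the weak $H^1$ topology for $z$. The set $\{(s,y):y\in M(t(s),z(s))\}$ is compact. On it, $\sigma$ is lower semicontinuous and $P$ is continuous.

A Borel set with compact sections has a Borel projection and a Borel uniformization [K, Theorem 18.18]. Hence there is a Borel map $y(s)\in M(t(s),z(s))$ that *minimizes $\sigma$ and, among the minimizers of $\sigma$, maximizes $P$*. We call it an *optimal selection*. In the same way one can select a minimizer of $\sigma^2/(2\varepsilon)-P$. Along any Borel selection, $g(q(s))$ has a Borel graph, so it is a Borel map into $L^2$ on the set where $\sigma<\infty$.

Put $\vartheta(y)=0$ in case (H3a), and $\vartheta(y)=\Theta(y)$ in case (H3b). This is a bounded map into the separable space $C(\overline\Omega)$. It is Borel, because $y\mapsto\int a\,\vartheta(y)$ is Borel for every $a\in L^\infty$.

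**Lemma 5.** Let $q=(t,y,z)$ and $\tilde q=(\tilde t,\tilde y,\tilde z)$ be equilibria, with $h=\tilde t-t\ge0$ and $w=z-\tilde z\ge0$. If $g$ is a majorant of $q$, then

$$E(q)-E(\tilde q)+P(\tilde q)h\le\int gw+C\int Y(q)w^2+C\|w\|_1\|\vartheta(\tilde y)-\vartheta(y)\|_\infty+h\,\omega(h). \tag{3.3}$$

*Proof.* By (H2), $E(\tilde q)\ge E(t,\tilde y,\tilde z)+P(\tilde q)h-h\omega(h)$.

In case (a), $E(t,\tilde y,\tilde z)\ge E(t,y,\tilde z)-C\int Y(q)w^2$. In case (b), the inequality $J(t,\tilde y,z)\ge J(t,y,z)$ gives

$$E(t,\tilde y,\tilde z)-E(t,y,\tilde z)\ge-\int(\gamma(z)-\gamma(\tilde z))(\Theta(\tilde y)-\Theta(y)).$$

In both cases we conclude with (3.1). ∎

## 4. The key estimate

This section involves no elasticity.

**Proposition 6.** Let $z:[\alpha,\beta]\to Z$ be nonincreasing and continuous in $L^1$. Take a sequence of partitions $\alpha=r_0<\dots<r_N=\beta$, indexed by $m$, with mesh tending to zero. For each partition, let $0\le Y_i\in L^1$ and $0\le g_i\in L^2$ satisfy

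$$\int\nabla z(r_i)\cdot\nabla\varphi+Y_i\varphi\le\int g_i\varphi\qquad\forall\varphi\in\mathcal T,\quad 0\le i\le N.$$

Put $w_i=z(r_i)-z(r_{i+1})$ and $R_m=\sum_i(g_i+g_{i+1})w_i$. If $(R_m)$ is bounded in $L^1(\Omega)$ and equi-integrable, then

$$\lim_{m\to\infty}\sum_i\int Y_i\,w_i^2=0 .$$

*Proof.* Put $v_i=2-z(r_i)$. Then $1\le v_i\le2$, $w_i=v_{i+1}-v_i$, and

$$\int Y_i\varphi\le(v_i,\varphi)_H+\int g_i\varphi\qquad\forall\varphi\in\mathcal T. \tag{4.1}$$

The end values $v_0$ and $v_N$ do not depend on $m$.

**Step 1: the quadratic variation is bounded.** Take $\varphi=w_i$ in (4.1). Since $2(v_i,w_i)_H=\|v_{i+1}\|_H^2-\|v_i\|_H^2-\|w_i\|_H^2$, we get

$$\|w_i\|_H^2+2\int Y_iw_i\le\|v_{i+1}\|_H^2-\|v_i\|_H^2+2\int g_iw_i. \tag{4.2}$$

Summing gives

$$\sum_i\|w_i\|_H^2+\sum_i\int Y_iw_i\le C. \tag{4.3}$$

**Step 2: one small function dominates all increments.** Let $\phi_m=\max_iw_i$. Then $\|\phi_m\|_H^2\le\sum_i\|w_i\|_H^2\le C$. Choose $p\in(2,\infty)$ with $H^1\subset L^p$. By (4.3),

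$$\|\phi_m\|_p^p\le\sum_i\|w_i\|_p^p\le C\max_i\|w_i\|_p^{p-2}\to0,$$

because $\|w_i\|_p^p\le\|w_i\|_1$ and $z$ is uniformly continuous in $L^1$. Hence $\phi_m\rightharpoonup0$ in $H^1$.

Fix $\delta\in(0,1)$. By Mazur's lemma, some finite convex combination $\phi$ of the functions $\phi_l$ satisfies $\|\phi\|_H\le\delta^2/4$. For large $m$, every interval of the $m$-th partition is covered by at most two intervals of each of the finitely many partitions involved. By monotonicity, $w_i\le2\phi_l$ for each such $l$. Therefore

$$w_i\le2\phi\quad\text{for all }i\text{ and all large }m.$$

Let $\psi$ minimize $\|\cdot\|_H$ on the closed convex set $\{\psi\in H^1:\psi\ge4\phi/\delta\}$. Then $\psi\ge0$ and, for large $m$,

$$\|\psi\|_H\le\delta,\qquad(\psi,\chi)_H\ge0\ \ \forall\chi\in\mathcal T,\qquad\psi>2\ \text{ on }\{w_i>\delta\}. \tag{4.4}$$

The set $A=\{\psi\ge1\}$ does not depend on $m$, and $|A|\le\delta^2$.

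**Step 3: truncation.** Put $u_i=\min(v_i,\psi)$. We claim the Kato-type inequality

$$(u_i,\chi)_H\ge-\int_Ag_i\chi\qquad\forall\chi\in\mathcal T. \tag{4.5}$$

For $\lambda>0$ let $\theta=\min\{(\psi-v_i)^+/\lambda,\,1\}$. Test (4.1) with $\chi\theta$, test (4.4) with $\chi(1-\theta)$, and add. The terms containing $\nabla\theta$ sum to $\int\chi\nabla\theta\cdot\nabla(v_i-\psi)\le0$. Hence

$$\int\big(\theta\nabla v_i+(1-\theta)\nabla\psi\big)\cdot\nabla\chi+\big(\theta v_i+(1-\theta)\psi\big)\chi\ge-\int g_i\chi\theta .$$

As $\lambda\downarrow0$, $\theta$ tends to the indicator of $\{v_i<\psi\}$, which is a subset of $A$. This proves (4.5).

**Step 4: summation by parts.** Let $d_i=u_{i+1}-u_i\in\mathcal T$. Then $d_i\le w_i1_A$, and $d_i=w_i$ wherever $\psi\ge2$. Since $w_i\le1$, (4.4) gives

$$w_i^2\le\delta w_i+d_i. \tag{4.6}$$

Using first (4.1) and then (4.5),

$$\begin{aligned}\int Y_id_i&\le(v_i,d_i)_H+\int_Ag_iw_i\\&=(v_{i+1},u_{i+1})_H-(v_i,u_i)_H-(u_{i+1},w_i)_H+\int_Ag_iw_i\\&\le(v_{i+1},u_{i+1})_H-(v_i,u_i)_H+\int_A(g_i+g_{i+1})w_i .\end{aligned}$$

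The first two terms telescope, and $\|u_i\|_H\le\|\psi\|_H+\|\nabla v_i\|_{L^2(A)}$. With (4.3) and (4.6) we obtain

$$\limsup_{m\to\infty}\sum_i\int Y_iw_i^2\le C\big(\delta+\|\nabla z(\alpha)\|_{L^2(A)}+\|\nabla z(\beta)\|_{L^2(A)}\big)+\sup_m\int_AR_m .$$

The constant $C$ does not depend on $\delta$, and $|A|\le\delta^2$. Let $\delta\to0$. ∎

## 5. Two chain rules

In this section $q(s)=(t(s),y(s),z(s))$ is a Borel curve of equilibria, and $e(s)=E(q(s))=I(t(s),z(s))$. We assume that $t$ is nondecreasing and Lipschitz, and that $z$ is nonincreasing, continuous in $L^1$ and bounded in $H^1$. By Lemma 4, $F(t(s),z(s))$ is continuous and $e$ is lower semicontinuous. Put $c_0=\max|f'|$.

**Proposition 7 (stable states).** Let $q$ be defined on a compact set $K\subset\mathbb R$, with minimum $\alpha$ and maximum $\beta$. Suppose that $\sigma(q)=0$ on $K$, that $z$ is Lipschitz in $L^1$, and that $t(a)=t(b)$ for every gap $(a,b)$. Then

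$$e(\alpha)-e(\beta)+\int_KP(q)\,t'\le\sum_{\text{gaps }(a,b)}(e(a)-e(b))^+ .$$

*Proof.* Extend $t$ and $z$ affinely across the gaps. Fix $\delta>0$. By Lusin's theorem there is a compact $K'\subset K$, with $|K\setminus K'|<\delta$, on which $P(q)$ and $\vartheta(y)$ are continuous.

For $h>0$, form a partition of $[\alpha,\beta]$ from the minima and maxima of all nonempty sets $K\cap[ih,(i+1)h]$ and $K'\cap[ih,(i+1)h]$, $i\in\mathbb Z$. Call an interval of this partition *short* if it lies in one cell $[ih,(i+1)h]$. Every other interval is the closure of a gap of $K$.

The short intervals with both endpoints in $K'$ cover $K'$ up to a finite set. The remaining short intervals lie in the $h$-neighbourhood of $K$, and their interiors miss $K'$. Their total length is therefore less than $\delta$ for small $h$.

Apply (3.3) with $g=0$ on each short interval $[s,\tilde s]$. On the other intervals, use $e(a)-e(b)\le(e(a)-e(b))^+$. By uniform continuity on $K'$ and boundedness of $P$ and $\vartheta$, as $h\to0$,

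$$\Big|\sum_{\rm short}P(q(\tilde s))(t(\tilde s)-t(s))-\int_KP(q)t'\Big|+\sum_{\rm short}(\tilde s-s)\|\vartheta(y(\tilde s))-\vartheta(y(s))\|_\infty\le C\delta+o(1).$$

It remains to treat the terms $\int Yw^2$. Subdivide the intervals that are not short, so that the mesh is at most $h$. Take $g_i=c_0$ at all nodes. Take $Y_i=Y(q(r_i))$ at nodes in $K$, and $Y_i=0$ at the new nodes. The inequality assumed in Proposition 6 holds on $K$ by (2.1), and at the new nodes by convex combination. Also $R_m\le2c_0$. Hence $\sum_{\rm short}\int Yw^2\to0$.

Let $h\to0$ and then $\delta\to0$. ∎

**Proposition 8 (viscous arcs).** Let $q$ be defined on $[a,b]$, with $z\in AC_{\rm loc}((a,b);L^2)$. Suppose that $\lambda:=t'+\|z'\|_2$ is bounded below by a positive constant a.e., and that $\int_a^b\sigma(q)\lambda<\infty$. Then

$$e(a)-e(b)+\int_a^bP(q)\,t'\le\int_a^b\!\!\int_\Omega g(q)\,(-z').$$

*Proof.* Note that $\sigma(q)<\infty$ a.e. First take $a<a'<b'<b$, with $\sigma(q)$ finite at $a'$ and $b'$. Reparametrize $[a',b']$ by $\int\lambda$. Then $t$ and $z$ are Lipschitz into $\mathbb R$ and $L^2$, and the triple $(g(q),P(q),\vartheta(y))$ is Bochner integrable in $L^2\times\mathbb R\times C(\overline\Omega)$.

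There are partitions with mesh tending to zero, and with $\sigma$ finite at all nodes, whose left and right step interpolants of this triple both converge to it in $L^1$. This is the classical approximation by Riemann sums used in [DFT]. To obtain it, take the interior nodes from $\theta+h\mathbb Z$, average over $\theta\in(0,h)$, and use continuity of translations in $L^1$.

Apply Proposition 6 with $Y_i=Y(q(r_i))$ and $g_i=g(q(r_i))+c_0$. This is allowed because $R_m$ converges in $L^1(\Omega)$ to $2\int_{a'}^{b'}(g(q)+c_0)(-z')$. Summing (3.3) and passing to the limit proves the claim on $[a',b']$.

Lower semicontinuity of $e$ lets us send $a'\downarrow a$. At the right endpoint put $\rho(s)=\|z(s)-z(b)\|_2$. We claim that there are points $b'\uparrow b$ with $\sigma(q(b'))<\infty$ and $\sigma(q(b'))\rho(b')\to0$.

This is clear if $\rho$ vanishes near $b$. Otherwise $\rho>0$ on $(a,b)$. If the claim failed, then $\sigma\rho\ge c>0$ near $b$, and so

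$$\int^b\sigma\|z'\|_2\ge c\int^b|\rho'|/\rho=\infty,$$

because $\rho\to0$. This contradicts the hypothesis.

By (3.1), $D(z(b'))\le D(z(b))+\sigma(q(b'))\rho(b')$. Hence $\limsup e(b')\le e(b)$ along these points, which completes the proof. ∎

## 6. Proofs of the theorems

### 6.1. Discrete estimates

The minimizers in (2.2) exist by the direct method. Put $q_k=(t_k,y_k,z_k)$ and $w_k=z_{k-1}-z_k$. By (3.2),

$$\nu w_k\text{ is a majorant of }q_k,\qquad\text{so}\qquad\sigma(q_k)\le\nu\|w_k\|_2\quad(k\ge1). \tag{6.1}$$

Compare $z_k$ with $z_k+\lambda w_k$, use convexity in $z$, and let $\lambda\downarrow0$. This gives

$$E(q_k)+\nu\|w_k\|_2^2\le E(t_k,y_k,z_{k-1})=I(t_k,z_{k-1}).$$

Set $t_{N+1}=T$, and $\hat P(t)=P(t,y_k,z_k)$ for $t\in[t_k,t_{k+1})$. Since $I(t_{k+1},z_k)\le E(t_{k+1},y_k,z_k)$, we get

$$\Delta_k:=I(t_k,z_{k-1})-I(t_{k+1},z_k)+\int_{t_k}^{t_{k+1}}\hat P\ \ge\ \nu\|w_k\|_2^2 . \tag{6.2}$$

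The function $I$ is uniformly Lipschitz in $t$, so summation gives

$$I(t_k,z_k)+\sum_{i=1}^k\Delta_i=I(0,z_0)+\int_0^{t_k}\hat P+O(\tau). \tag{6.3}$$

In particular, $\|z_k\|_H$ and $\sum_k\Delta_k$ are bounded independently of the scheme.

### 6.2. Theorem 1: the common part

We omit the index $j$ on discrete quantities.

The curves $(\hat t_j,\hat z_j)$ are 1-Lipschitz into $\mathbb R\times L^1$ and bounded in $\mathbb R\times H^1$, and $s_N\le T+|\Omega|$. Along a subsequence the node sets converge to some $K$. The curves converge uniformly in $\mathbb R\times L^1$, and weakly in $H^1$ at each point. Monotonicity and the normalization pass to the limit. (Limits of node sets are also used in [MN].)

We write $k\to s$ for a sequence of indices $k=k_j$ with $s_k\to s$. In that case $t_k\to t(s)$ and $z_k\rightharpoonup z(s)$.

Let $y(s)$ be an optimal selection. Then $\sigma(q(s))=\sigma_*(t(s),z(s))$ is lower semicontinuous, so $G$ is relatively open.

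**The work of the loads.** We refine the maximal-power argument of [DFT, FM] so that the selected state is also stable. By (6.2) and (6.3),

$$\sum_{k\ge1}(t_{k+1}-t_k)\big(\nu_j^2\|w_k\|_2^2+\|w_k\|_1\big)\le C(\nu_j\tau_j+\tau_j)\to0 .$$

Pass to a further subsequence. Then for a.e. time $\bar t$, the index $k$ with $\bar t\in[t_k,t_{k+1})$ satisfies $\sigma(q_k)\to0$ and $\|w_k\|_1\to0$. For all but countably many $\bar t$ there is a unique $\bar s$ with $t(\bar s)=\bar t$, and then $k\to\bar s$.

For such $\bar t$, Lemma 4 shows that every cluster point $\bar y$ of $y_k$ belongs to $M(\bar t,z(\bar s))$ and has $\sigma(\bar t,\bar y,z(\bar s))=0$. In particular $\bar s\notin G$. As this holds for a.e. $\bar t$, the function $t$ is constant on each component of $G$.

By (H2) and the optimality of the selection, $\limsup_j\hat P_j(\bar t)\le P(q(\bar s))$. Fatou's lemma, a change of variables and (6.3) now give

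$$\limsup_j\Big(I(t_k,z_k)+\sum_{i\le k}\Delta_i\Big)\le e(0)+\int_0^sP(q)t'\qquad\text{whenever }k\to s. \tag{6.4}$$

**Reduction.** In each case we define a function $\mathcal D\ge0$ on $K$ and prove

$$\liminf_j\sum_{i\le k}\Delta_i\ge\mathcal D(s)\quad\text{whenever }k\to s, \tag{6.5}$$

$$e(0)+\int_0^sP(q)t'\le e(s)+\mathcal D(s). \tag{6.6}$$

By (6.5), $\mathcal D$ is finite. Since $e(s)\le\liminf I(t_k,z_k)$, the inequalities (6.4)–(6.6) force equality in (6.6), and they force $I(t_k,z_k)\to e(s)$.

By Lemma 4(2), it follows that $\|\nabla z_k\|_2\to\|\nabla z(s)\|_2$. Thus $z_k\to z(s)$ strongly in $H^1$ whenever $k\to s$. Each $\hat z_j(s)$ is a convex combination of two nodal values, so a subsequence argument gives its strong convergence too.

### 6.3. Theorem 1, case (A)

Here $\max_k\|w_k\|_2^2\le C/\nu_j\to0$. Hence the mesh of the node sets tends to zero, and $K=[0,S]$.

Let $[a,b]\subset G$ and $0<c<\min_{[a,b]}\sigma(q)$. For large $j$, every $k\ge1$ with $s_k\in[a,b]$ satisfies $\sigma(q_k)\ge c$. Otherwise Lemma 4 would give a point of $[a,b]$ with $\sigma_*\le c$. By (6.1), (6.2) and the triangle inequality,

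$$\liminf_j\sum_{k\ge1:\ s_k\in[a,b]}\Delta_k\ge c\,\|z(a)-z(b)\|_2 . \tag{6.7}$$

Applying this to disjoint subintervals shows that the continuous curve $z$ has finite $L^2$ variation on $[a,b]$. It also shows that the norm in (6.7) can be replaced by this variation.

The $L^2$-valued measure $dz$ vanishes on Lebesgue null sets, because $z$ is Lipschitz in $L^1$. So its variation vanishes on them too, and $z\in AC_{\rm loc}(G;L^2)$. Put

$$\mathcal D(s)=\int_{G\cap(0,s)}\sigma(q)\|z'\|_2 .$$

Since $\sigma(q)$ is lower semicontinuous, $\mathcal D(s)$ is the supremum of the sums

$$\sum_l\Big(\min_{[a_l,b_l]}\sigma(q)\Big)\int_{a_l}^{b_l}\|z'\|_2$$

over finite families of disjoint compact intervals in $G\cap(0,s)$. This proves (6.5).

On each component $(a,b)$ of $G\cap(0,s)$ we have $t'=0$ and $\|z'\|_1=1$, hence $\|z'\|_2\ge|\Omega|^{-1/2}$. Proposition 8 gives

$$(e(a)-e(b))^+\le\int_a^b\!\int_\Omega g(q)(-z').$$

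Apply Proposition 7 to $[0,s]\setminus G$, if this set is nonempty, and add the possible initial and final components. We obtain

$$e(0)+\int_0^sP(q)t'\le e(s)+\int_{G\cap(0,s)}\int_\Omega g(q)(-z')\le e(s)+\mathcal D(s).$$

This is (6.6), so (2.3) holds.

The last step used the Cauchy–Schwarz inequality, which must therefore be an equality a.e. in $G$. Together with $\|z'\|_1=1$, this gives $z'=-g(q)/\|g(q)\|_1$. Finally, $e$ is continuous by (2.3). Hence $\|\nabla z\|_2$ is continuous, and $z\in C([0,S];H^1)$. ∎

### 6.4. Theorem 1, case (B)

Put $\mathcal D(s)=\sum_{\text{gaps }(a,b)\subset(0,s)}(e(a)-e(b))^+$.

**Accumulation points.** Let $s$ be an accumulation point of $K$. Then there are steps with both $s_{k-1}\to s$ and $s_k\to s$. For these steps $\sigma(q_k)\le\nu_j\|w_k\|_2\to0$. Lemma 4 gives $\sigma(q(s))=0$.

**Gaps.** For a gap $(a,b)$, the step containing its midpoint satisfies $s_{k-1}\to a$ and $s_k\to b$. Hence $t(a)=t(b)=:\bar t$. By a diagonal argument we may assume that, for every gap,

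$$y_k\to y_a\in M(\bar t,z(a)),\qquad D(z_{k-1})\to D(z(a))+d^-,\qquad D(z_k)\to D(z(b))+d^+,$$

with numbers $d^\pm\ge0$ depending on the gap.

Let $\tilde z\in Z$ with $\tilde z\le z(a)$, and use $\tilde z_j=\min(\tilde z,z_{k-1})$ as a competitor in (2.2). We have

$$D(\tilde z_j)+D(\max(\tilde z,z_{k-1}))=D(\tilde z)+D(z_{k-1}),\qquad\max(\tilde z,z_{k-1})\rightharpoonup z(a).$$

Therefore $\limsup D(\tilde z_j)\le D(\tilde z)+d^-$. Also

$$J(t_k,y_k,\tilde z_j)=F(t_k,z_{k-1})-\int\big(\gamma(z_{k-1})-\gamma(\tilde z_j)\big)\Theta(t_k,y_k),$$

so Lemma 4 gives $\limsup J(t_k,y_k,\tilde z_j)\le J(\bar t,y_a,\tilde z)$. With $\Phi=E(\bar t,y_a,\cdot)+\frac\nu2\|\cdot-z(a)\|_2^2$, we conclude that

$$\Phi(z(b))+d^+\le\Phi(\tilde z)+d^-. \tag{6.8}$$

The choice $\tilde z=z(b)$ gives $d^+\le d^-$. Hence

$$\lim_j\Delta_k=e(a)-e(b)+d^--d^+\ge e(a)-e(b).$$

All $\Delta_k$ are nonnegative, and any finitely many distinct gaps eventually correspond to distinct steps. This proves (6.5).

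**The lower bound.** Fix $s\in K$ and let $K_0=(K\cap[0,s])\setminus G$. Let $(\alpha,\beta)$ be a component of $(0,s)\setminus K_0$. It contains no accumulation point of $K$. So it consists of a chain of adjacent gaps of $K$ and their common endpoints, accumulating at most at $\alpha$ and $\beta$. In particular, $t$ is constant on $[\alpha,\beta]$. We claim that

$$e(\alpha)-e(\beta)\le\sum_{\text{gaps }(a,b)\subset(\alpha,\beta)}(e(a)-e(b))^+ . \tag{6.9}$$

On finite subchains this is a telescoping sum. At $\alpha$ we use the lower semicontinuity of $e$.

At $\beta$, note that by (6.1) the constant $\nu_j$ is a majorant of every $q_k$ with $k\ge1$. By Lemma 4(3) and (3.1), every $b'\in K\cap(\alpha,\beta)$ then satisfies

$$D(z(b'))\le D(z(\beta))+\nu\|z(b')-z(\beta)\|_1.$$

Hence $\limsup e(b')\le e(\beta)$ as $b'\uparrow\beta$ in $K$. This proves (6.9).

Proposition 7 on $K_0$, if it is nonempty, together with (6.9) gives (6.6).

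The reduction in Section 6.2 now yields strong convergence, so $d^\pm=0$. Thus $e(a)-e(b)=\lim\Delta_k\ge0$, and equality in (6.6) is (2.4). By (6.8), $z(b)$ minimizes $\Phi$ among all $\tilde z\le z(a)$ in $Z$. ∎

### 6.5. Proof of Theorem 2

Take $t_k=k\tau$ and $\nu=\varepsilon/\tau$. By (6.1) and (6.2),

$$\Delta_k\ge\tau\Big(\frac\varepsilon2\Big\|\frac{w_k}\tau\Big\|_2^2+\frac{\sigma(q_k)^2}{2\varepsilon}\Big).$$

So the interpolants that are affine in $t$ are bounded in $H^1(0,T;L^2)\cap L^\infty(0,T;H^1)$. A subsequence converges to some $z$, weakly in $H^1(0,T;L^2)$ and uniformly in $L^2$.

Select a Borel map $y(t)\in M(t,z(t))$ minimizing $\sigma^2/(2\varepsilon)-P$. For $t\in(0,T)$ and $k=\lfloor t/\tau\rfloor$, Lemma 4 and (H2) give

$$\liminf_{\tau\to0}\Big(\frac{\sigma(q_k)^2}{2\varepsilon}-\hat P(t)\Big)\ge\frac{\sigma(q(t))^2}{2\varepsilon}-P(q(t)).$$

Write $e(t)=E(q(t))$. Fatou's lemma and (6.3) yield the first inequality in

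$$e(t)+\int_0^t\Big(\frac\varepsilon2\|\dot z\|_2^2+\frac{\|g(q)\|_2^2}{2\varepsilon}\Big)\le e(0)+\int_0^tP(q)\le e(t)+\int_0^t\!\!\int_\Omega g(q)(-\dot z).$$

The first inequality shows that Proposition 8 applies, and that proposition is the second. Hence $\int_0^t\|\varepsilon\dot z+g(q)\|_2^2\le0$, and both inequalities are equalities. ∎

### 6.6. Proof of Theorem 3

Put $\mu(t)=\|2-z(t)\|_H^2-2c_0\int z(t)$. For $t<\tilde t$ in $\mathcal I$, the computation (4.2) gives

$$\|z(t)-z(\tilde t)\|_H^2\le\mu(\tilde t)-\mu(t).$$

So $\mu$ is bounded and nondecreasing on $\mathcal I$, and the one-sided limits of $z$ along $\mathcal I$ are strong in $H^1$. Consequently the drop of $L$ at $t$ equals $I(t,z(t-))-I(t,z(t+))$. Since $L$ is nonincreasing, these drops are nonnegative, and their sum over $(t_1,t_2)$ is at most $L(t_1)-L(t_2)$.

For the reverse inequality, let $K$ be the closure of the set of values $s=t+\|z(0)-z(t)\|_1$, where $t$ runs over the continuity points of $z$ in $\mathcal I\cap[t_1,t_2]$. The map $s\mapsto(t,z(t))$ extends to an isometry of $K$ into $\mathbb R\times L^1$. The gaps of $K$ correspond exactly to the jump times $t$, with end values $(t,z(t-))$ and $(t,z(t+))$. By Lemma 4, $\sigma_*=0$ on $K$.

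Apply Proposition 7 with an optimal selection. At a.e. time its power is at least $P(q(t))$, because $q(t)$ is a stable equilibrium. Hence $L(t_1)-L(t_2)$ is at most the sum of the drops. ∎

## 7. Verification of the models

For $w=z-\tilde z\ge0$, convexity of $\gamma$ gives

$$(\gamma(z)-\gamma(\tilde z))^2\,\Theta\le\gamma'(z)^2w^2\,\Theta\le\gamma'(1)\,Yw^2. \tag{7.1}$$

**(M1).** By Korn's inequality and $\gamma\ge\gamma(0)>0$, the functional $J(t,\cdot,z)$ is strongly convex on $X$, uniformly in $(t,z)$. All minimizers lie in a fixed closed ball $\mathcal Y$, which we give the weak topology. Convexity and quadratic growth give (H1).

The power is

$$P=\int\big(\gamma(z)D\Psi_+(\nabla^su)+D\Psi_-(\nabla^su)\big):\nabla^s\dot u_D-\langle\dot\ell,y\rangle .$$

It is bounded and uniformly continuous in $t$. For the sequences in (H2),

$$c\|y_j-y\|_X^2\le J(t_j,y,z_j)-J(t_j,y_j,z_j).$$

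The right-hand side has nonpositive limsup, by lower semicontinuity of $J$. So $y_j\to y$ strongly, and $P$ converges.

For (H3a), let $y\in M(t,z)$. The Euler–Lagrange equation gives

$$D_yJ(t,y,\tilde z)[v]=-\int(\gamma(z)-\gamma(\tilde z))\,D\Psi_+(\nabla^su):\nabla^sv .$$

By strong convexity,

$$F(t,\tilde z)\ge J(t,y,\tilde z)-C\int(\gamma(z)-\gamma(\tilde z))^2|D\Psi_+(\nabla^su)|^2 .$$

A nonnegative function with Lipschitz gradient satisfies $|D\Psi_+|^2\le C\Psi_+$. Now use (7.1).

**The loading in (M2)–(M4).** The inequality $\|y\|_{W^{1,p}}\le C(\|\nabla y\|_p+\|y\|_{L^2(\Gamma_D)})$ gives coercivity, uniformly in $(t,z)$. The power $P=\partial_t\Lambda$ is affine in $y$, weakly continuous and independent of $z$. So (H2) holds on bounded sets.

**(M2).** Let $\mathcal Y$ be the set of admissible $y$ with $\|y\|_{W^{2,p}}+\int(W_++W_-)(\nabla y)\le R$, for large $R$. By the Healey–Krömer theorem [HK] (see also [DKP, Corollary 2.1]), bounds on $\|y\|_{W^{2,p}}$ and $\|(\det\nabla y)^{-1}\|_r$ imply a uniform positive lower bound for $\det\nabla y$.

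Weak convergence in $\mathcal Y$ implies convergence in $C^1(\overline\Omega)$, and the Ciarlet–Nečas condition is weakly closed [CN]. Hence $\mathcal Y$ is weakly compact and $\Theta:\mathcal Y\to C(\overline\Omega)$ is continuous. This gives (H1) and (H3b).

**(M3).** Define $\mathcal Y$ in the same way, with the $W^{1,p}$ norm. The minors are weakly continuous for $p>3$, so polyconvex integrals with bounded nonnegative weights are weakly lower semicontinuous [B]. With [CN], this makes $\mathcal Y$ weakly compact. It also gives (H1), because

$$\int a\,\Theta=\int\Big(\int a(x)\varrho(x,x')\,dx\Big)W_+(\nabla y(x'))\,dx'.$$

Finally, $\Theta$ is continuous on $\overline\Omega$ and $\|\Theta\|_\infty\le R\|\varrho\|_\infty$. This is (H3b).

**(M4).** The map $\xi\mapsto\xi^T\xi$ is convex for the order of symmetric matrices, so $Q$ is convex. Taking traces for the lower bound, we have $c|\xi|^4-C\le Q(\xi)^2\le C(1+|\xi|^4)$. So (H1) holds on a large ball $\mathcal Y\subset W^{1,4}$.

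Let $y\in M(t,z)$ and $\tilde y\in\mathcal Y$, and write $Q=Q(\nabla y)$ and $\tilde Q=Q(\nabla\tilde y)$. Compare $y$ with $y+\lambda(\tilde y-y)$, use the convexity of $Q$ and $B$, and let $\lambda\downarrow0$. This gives

$$2\int\gamma(z)Q(\tilde Q-Q)+B(t,\tilde y)-B(t,y)\ge0.$$

Therefore

$$\begin{aligned}J(t,\tilde y,\tilde z)-J(t,y,\tilde z)&\ge\int\gamma(\tilde z)(\tilde Q-Q)^2-2(\gamma(z)-\gamma(\tilde z))Q(\tilde Q-Q)\\&\ge-\frac1{\gamma(0)}\int(\gamma(z)-\gamma(\tilde z))^2Q^2 .\end{aligned}$$

By (7.1), this is (H3a). ∎

## 8. Without (H3), energy can be lost continuously

**Proposition 9.** There is an energy satisfying (H1) and (H2), with $P=0$, that has a separately global solution with $z\in C([0,T];H^1)$ and strictly decreasing energy. Thus Theorem 3 fails without (H3).

*Proof.* On $\mathbb R^2$ let

$$u=\sqrt{(|x|+x_1)/2},\qquad\zeta=\sqrt{u^2+(x_1^-)^4}+6x_1 .$$

The functions $u$ and $(x_1^-)^2$ are nonnegative and subharmonic, so $\zeta$ is subharmonic. It is continuous, lies in $H^1_{\rm loc}$, and is $C^2$ away from the origin. The measure $\Delta\zeta$ therefore has no atom at the origin, and $\Delta\zeta\in L^1_{\rm loc}$. Since $\partial_1u\ge0$, we have $\partial_1\zeta\ge0$ for $x_1\ge-3$.

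Let $\Omega=(-2,2)^2$ and $T\le1/2$. Let $0\le\chi\in C_c^\infty(\Omega)$ equal $1$ on $B_{3/2}$. For small $c>0$, the functions

$$z_s=\tfrac34+c\,\chi\,\zeta(\cdot-se_1),\qquad s\in[0,T],$$

take values in $[\frac12,1]$, and are nonincreasing and $H^1$-continuous in $s$. Their Laplacians are $L^1$-continuous in $s$ and bounded below by a constant $-\kappa$.

As $h\to0$, the functions $h^{-1/2}\zeta(h\,\cdot)$ converge locally uniformly to $u$. The function $u-u(\cdot-e_1)$ is not constant on $B_2$. Scaling and lower semicontinuity of the Dirichlet integral therefore give, for small $T$ and some $c_1>0$,

$$\tfrac12\|\nabla(z_s-z_{\tilde s})\|_2^2\ge c_1|s-\tilde s| . \tag{8.1}$$

Now take $\mathcal Y=[0,T]$, $\gamma'(r)=\min(2r,1)$, $f(z)=\kappa(1-z)$, and

$$\Theta(y)=\kappa+\Delta z_y,\qquad B(y)=\tfrac12\|\nabla z_y\|_2^2-c_1y .$$

Then (H1) and (H2) hold. For $z\ge\frac12$,

$$E(t,y,z)=\tfrac12\|\nabla(z-z_y)\|_2^2-c_1y+\text{const}.$$

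By (8.1), $(t,t,z_t)$ is an equilibrium. It has $\sigma=0$, and its energy is $\text{const}-c_1t$. ∎

This example is abstract and is not an elastic body. It shows that a chain rule for general local polyconvex models must use more about the elastic minimizers than compactness and minimality.

## References

[A] S. Almi, Irreversibility and alternate minimization in phase field fracture: a viscosity approach, *Z. Angew. Math. Phys.* 71 (2020); arXiv:1909.12092.

[ABN] S. Almi, S. Belz, M. Negri, Convergence of discrete and continuous unilateral flows for Ambrosio–Tortorelli energies and application to mechanics, *ESAIM Math. Model. Numer. Anal.* 53 (2019).

[AN] S. Almi, M. Negri, Analysis of staggered evolutions for nonlinear energies in phase field fracture, *Arch. Ration. Mech. Anal.* 236 (2020); arXiv:1904.01895.

[AMM] H. Amor, J.-J. Marigo, C. Maurini, Regularized formulation of the variational brittle fracture with unilateral contact, *J. Mech. Phys. Solids* 57 (2009).

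[B] J. M. Ball, Convexity conditions and existence theorems in nonlinear elasticity, *Arch. Ration. Mech. Anal.* 63 (1977).

[BRKM] S. Boddin, F. Rörentrop, D. Knees, J. Mosler, Approximation of balanced viscosity solutions of a rate-independent damage model by combining alternate minimization with a local minimization algorithm, arXiv:2211.12940.

[BFM] B. Bourdin, G. Francfort, J.-J. Marigo, Numerical experiments in revisited brittle fracture, *J. Mech. Phys. Solids* 48 (2000).

[CN] P. G. Ciarlet, J. Nečas, Injectivity and self-contact in nonlinear elasticity, *Arch. Ration. Mech. Anal.* 97 (1987).

[DFT] G. Dal Maso, G. Francfort, R. Toader, Quasistatic crack growth in nonlinear elasticity, *Arch. Ration. Mech. Anal.* 176 (2005).

[DKP] E. Davoli, M. Kružík, P. Pelech, Separately global solutions to rate-independent processes in large-strain inelasticity, arXiv preprint (2020).

[FM] G. Francfort, A. Mielke, Existence results for a class of rate-independent material models with nonconvex elastic energies, *J. Reine Angew. Math.* 595 (2006).

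[HK] T. Healey, S. Krömer, Injective weak solutions in second-gradient nonlinear elasticity, *ESAIM Control Optim. Calc. Var.* 15 (2009).

[K] A. Kechris, *Classical Descriptive Set Theory*, Springer, 1995.

[KN] D. Knees, M. Negri, Convergence of alternate minimization schemes for phase-field fracture and damage, *Math. Models Methods Appl. Sci.* 27 (2017).

[KRZ1] D. Knees, R. Rossi, C. Zanini, A vanishing viscosity approach to a rate-independent damage model, *Math. Models Methods Appl. Sci.* 23 (2013).

[KRZ2] D. Knees, R. Rossi, C. Zanini, A quasilinear differential inclusion for viscous and rate-independent damage systems in non-smooth domains, *Nonlinear Anal. Real World Appl.* 24 (2015).

[KRZ3] D. Knees, R. Rossi, C. Zanini, Balanced Viscosity solutions to a rate-independent system for damage, *European J. Appl. Math.* 30 (2019); arXiv:1704.08849.

[KZM] D. Knees, C. Zanini, A. Mielke, Crack growth in polyconvex materials, *Physica D* 239 (2010).

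[MN] E. Maggiorelli, M. Negri, Energy release and Griffith's criterion for phase-field fracture, preprint (2025).

[MHW] C. Miehe, M. Hofacker, F. Welschinger, A phase field model for rate-independent crack propagation, *Comput. Methods Appl. Mech. Engrg.* 199 (2010).

[MRS1] A. Mielke, R. Rossi, G. Savaré, Nonsmooth analysis of doubly nonlinear evolution equations, *Calc. Var. Partial Differential Equations* 46 (2013).

[MRS2] A. Mielke, R. Rossi, G. Savaré, Balanced Viscosity (BV) solutions to infinite-dimensional rate-independent systems, *J. Eur. Math. Soc.* 18 (2016).

[MR] A. Mielke, T. Roubíček, Rate-independent damage processes in nonlinear elasticity, *Math. Models Methods Appl. Sci.* 16 (2006).

[PB] G. Pijaudier-Cabot, Z. Bažant, Nonlocal damage theory, *J. Eng. Mech.* 113 (1987).

[P] A. C. Pipkin, Relaxed energy densities for large deformations of membranes, *IMA J. Appl. Math.* 52 (1994).

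[R] T. Roubíček, Maximally-dissipative local solutions to rate-independent systems and application to damage and delamination problems, *Nonlinear Anal.* 113 (2015).
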